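\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newenvironment{exa}{\par\medskip\refstepcounter{pro}\noindent\textbf{Example \thepro\ }}{\par\hfill$\square$\par\smallskip}
\newenvironment{prf}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}{\par\hfill$\blacksquare$\par\medskip}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}

\title{Polynomial convergence to quasi-stationarity\\ for non-colliding random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ particles perform independent symmetric random walks on $n$ sites, the system being absorbed at the first collision. Its first Dirichlet eigenvector is usually unknown and can have an exponentially large amplitude. We bound the time to quasi-stationarity by a polynomial which involves only the amplitudes of certain functions of a single site. On a vertex-transitive graph these functions are constant. Hence on every connected vertex-transitive graph, and for every $k$, quasi-stationarity is reached in time polynomial in $n$. Equivalently, the hard-core Bose gas, or quantum XY model, has an inverse polynomial spectral gap at every fixed number of particles, in any dimension and without a symmetry-breaking field. The same holds for periodic lattices. The proof rests on a Harnack inequality obtained by superposing two copies of the system.
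\end{abstract}

\section{Introduction}

This paper gives rates of convergence to quasi-stationarity for a basic absorbing particle system: independent random walks stopped when two of them meet. On a connected vertex-transitive graph with $n$ vertices, the result reads
\begin{equation}\label{intro}
\max_B\left|\frac{\mu_t(B)}{\nu(B)}-1\right|\ \le\ 4e^{-s}
\qquad\text{for } s\ge1 \text{ and } t\ge Cn^{20}s .
\end{equation}
Here $\mu_t$ is the law of the set of occupied sites given survival up to time $t$, and $\nu$ is the quasi-stationary distribution. The constant $C$ depends neither on the graph, nor on the number of particles, nor on the initial law.

Diaconis and Miclo \cite{DM1} reduce questions of this kind to two others: bounding the amplitude $\max\varphi/\min\varphi$ of the first Dirichlet eigenvector $\varphi$, and bounding the mixing time of the Doob transform by $\varphi$. They estimate the amplitude in \cite{DM2}. For particle systems the second question is the real obstacle. The rates of the Doob transform involve the unknown $\varphi$, and a direct comparison with a known chain loses a power of an amplitude which can be exponentially large. We show that for non-colliding walks this amplitude can be replaced by that of functions of one site, which symmetry often controls. General accounts of quasi-stationarity are given by Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{CMS} and by Champagnat and Villemonais \cite{CV}.

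\medskip
Here is the precise setting. Let $V$ be a set of $n\ge2$ sites and $Q$ a symmetric irreducible subMarkovian (possibly Markovian) generator on $V$. Time is scaled so that $|Q(x,x)|\le1$ for all $x$. Choose $b\in(0,1]$ such that the graph with edges $\{x,y\}$, $Q(x,y)\ge b$, is connected. Distances refer to this graph, and $D$ is its diameter.

Start $k$ independent particles with generator $Q$ from distinct sites. The system is absorbed when a particle is killed or jumps onto another one. Until then, the set of occupied sites is a Markov process on $S_k:=\{A\subset V: |A|=k\}$. We identify sets with their indicator functions and write $A+x$ and $A-x$ for adding and removing a site. The non-zero entries of the generator are
\[
K(A,A-x+y)=Q(x,y)\quad(x\in A,\ y\notin A),\qquad K(A,A)=\sum_{x\in A}Q(x,x).
\]
On each $S_k$ the matrix $K$ is symmetric and irreducible. Let $\lambda_k\ge0$ be the smallest eigenvalue of $-K$ on $S_k$, and $\varphi_k$ the positive eigenvector with $\sum_A\varphi_k(A)^2=1$. In particular $\lambda_0=0$ and $\varphi_0(\emptyset)=1$. The quasi-stationary distribution $\nu$ is proportional to $\varphi_k$. For $1\le k\le n-1$, let $\gamma_k>0$ be the difference between the two smallest eigenvalues of $-K$ on $S_k$. It is also the spectral gap of the Doob transform, which describes the walks conditioned to survive forever.

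The functions of one site mentioned above, and their largest amplitude, are
\[
w_j(x):=\sum_{C\in S_{j-1},\,x\notin C}\varphi_{j-1}(C)\,\varphi_j(C+x),
\qquad
a_k:=\max_{1\le j\le k}\ \frac{\max_x w_j(x)}{\min_x w_j(x)} .
\]
Since $w_1=\varphi_1$, the number $a_1$ is the amplitude studied in \cite{DM2}. Throughout, we put
\[
\Theta:=8nD\ln(n/b).
\]

\begin{theo}\label{main}
For $1\le k\le n-1$,
\[
\frac1{\gamma_k}\ \le\ 10^{15}\,k^2n^{10}D^5\,b^{-2}\,a_k^9\,\ln^3(n/b).
\]
Moreover, for every initial law on $S_k$, every $s\ge1$ and every $t\ge(\Theta+s)/\gamma_k$,
\[
\max_{B\in S_k}\left|\frac{\mu_t(B)}{\nu(B)}-1\right|\le4e^{-s}.
\]
\end{theo}

A path argument in the spirit of \cite{DM2} bounds $a_k$. Call automorphism a permutation of $V$ preserving $Q$, and let $R$ be the largest distance between two orbits of the automorphism group.

\begin{pro}\label{orbits}
For every $k$, we have $a_k\le(n/b)^R$.
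\end{pro}

So Theorem \ref{main} is polynomial in $n/b$ whenever the number of orbits is bounded. The case of one orbit gives the following.

\begin{cor}\label{transitive}
There is a universal constant $C$ with the following property. For the rate one simple random walk on a connected vertex-transitive graph with $n$ vertices, and for all $1\le k\le n-1$, we have $\gamma_k\ge1/(Cn^{18})$, and \eqref{intro} holds.
\end{cor}

The exponents are certainly far from the truth. The point is that they are bounded. Some hypothesis is needed for this: Example \ref{tree} is a tree of maximal degree $3$ on which $\gamma_{n-1}$ is exponentially small.

\medskip
On the cycle, non-colliding walks are determinantal and the whole spectrum is explicit. See K\"onig, O'Connell and Roch \cite{KOR}, and Ben-Hamou and Tarrago \cite{BT}, who prove cutoff for the conditioned walks. This structure is special to dimension one. Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} obtain sharp rates for killed walks in many domains, but their constants depend on the dimension of the state space, which here grows with $k$. If colliding jumps are suppressed rather than fatal, one gets the exclusion process. Its invariant law is uniform and its gap is that of one particle, by the theorem of Caputo, Liggett and Richthammer \cite{CLR}.

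The matrix $-K$ is also the Hamiltonian of the hard-core lattice Bose gas, or ferromagnetic quantum XY model. Lower bounds on the excitation energies of Bose gases are a long-standing problem, discussed in \cite{CDZ}; precise results exist in limiting regimes such as the mean-field one \cite{Sei}. Recently Rayudu and Takahashi \cite{RT2} and Bravyi, Gosset, Liu and Wong \cite{BGLW} deduced gaps on arbitrary graphs from the Lee--Yang theorem. For our model their bounds are proportional to the strength of a field which creates and destroys particles at every site, so they vanish when $k$ is conserved. Jiang \cite{Jia} proved that the top eigenvalue of such particle matrices is concave in $k$. The algorithms of Bravyi and Gosset \cite{BG} and of Rayudu and Takahashi \cite{RT1} use rapidly mixing auxiliary chains on whole space-time trajectories, and do not bound $\gamma_k$. We know of no earlier polynomial bound on $1/\gamma_k$ valid at all densities, even for the two-dimensional torus.

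\medskip
The sections are arranged as follows. Section \ref{s2} represents products of two kernels by curves in space-time, and shows that no curve carries a large current. Section \ref{s3} turns this into a Harnack inequality, which is the main step. Theorem \ref{main} is deduced in Section \ref{s4}. Section \ref{s5} proves Proposition \ref{orbits} and Corollary \ref{transitive} and ends with examples.

\section{Path interpretation of products of kernels}\label{s2}

We first collect rough bounds on the kernels
\[
p_t(A,B):=e^{\lambda_jt}\,e^{tK}(A,B),\qquad A,B\in S_j,
\]
and then describe the superposition of two copies of the system.

\begin{lem}\label{rough}
Let $0\le j\le n$ and $A,B\in S_j$. For $t\ge1$ we have $e^{-\Theta}\le p_t(A,B)\le1$. In particular $\varphi_j(A)\ge e^{-\Theta/2}$. For $t\ge\Theta$,
\[
|\partial_t\ln p_t(A,B)|\le3\sqrt{n\Theta/t}.
\]
\end{lem}

\begin{prf}
The operator $p_t$ has norm $1$, whence the upper bound. A particle can be transferred to any empty site in at most $D$ moves, by shifting the particles along a geodesic. So $B$ is reached from $A$ in $l\le nD\le n^2$ moves of rate at least $b$. As $K+nI$ has non-negative entries,
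\[
e^{K/2}(A,B)\ \ge\ e^{-n/2}\frac{(b/2)^l}{l!}\ \ge\ e^{-n/2}\Big(\frac b{2n^2}\Big)^{nD}\ \ge\ e^{-\Theta/2}.
\]
Writing $p_t=p_{1/2}\,p_{t-1}\,p_{1/2}$, we get
\[
p_t(A,B)\ge e^{-\Theta}\langle\un,p_{t-1}\un\rangle\ge e^{-\Theta}\langle\un,\varphi_j\rangle^2\ge e^{-\Theta}.
\]
The bound on $\varphi_j$ follows because $p_t(A,A)\to\varphi_j(A)^2$.

Next let $F(u):=\ln p_{e^u}(A,B)$, which lies in $[-\Theta,0]$ for $u\ge0$. The function $t\mapsto e^{t(K+nI)}(A,B)$ is a power series with non-negative coefficients, so its logarithm is convex in $\ln t$. Thus $F(u)+(n-\lambda_j)e^u$ is convex, and $F''(u)\ge-ne^u$. Take $u=\ln t\ge1$ and $\delta=\sqrt{\Theta/(nt)}\le1$. Taylor's formula gives
\[
\pm\delta F'(u)\ \le\ F(u\pm\delta)-F(u)+\tfrac e2\,nt\delta^2\ \le\ 3\Theta .
\]
Since $\partial_t\ln p_t(A,B)=F'(u)/t$, the last bound follows.
\end{prf}

A \emph{trajectory} is a piecewise constant path $\sigma$ from a compact time interval to $\mathbb Z_+^V$, each jump of which moves one unit of mass from a site $x$ to a site $y$. Define a measure $\rho$ on trajectories as follows. We sum over the initial value and over the sequence of jumps $x_i\to y_i$, and integrate over the jump times $s_1<\dots<s_l$, with weight
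\[
\prod_{i=1}^lQ(x_i,y_i)\ \exp\Big(\int\sum_x\sigma_s(x)Q(x,x)\,ds\Big)\,ds_1\cdots ds_l .
\]
Then $e^{tK}(A,B)$ is the mass of the $\{0,1\}^V$-valued trajectories going from $A$ to $B$ in time $t$.

Let $\omega,\omega'$ be two such trajectories, called the first and second copies. Their jump times are almost surely distinct, so $\sigma=\omega+\omega'$ is a $\{0,1,2\}^V$-valued trajectory. The product of the weights of $\omega$ and $\omega'$ is the weight of $\sigma$. Hence $\rho\otimes\rho$ is obtained by taking $\sigma$ under $\rho$ and counting its \emph{splittings} $\sigma=\omega+\omega'$. From now on $\sigma$ takes its values in $\{0,1,2\}^V$.

Draw time upwards. The set $\{(x,s):\sigma_s(x)=1\}$ is a union of maximal vertical segments. At a jump $x\to y$ at time $s$, the parities of $\sigma(x)$ and $\sigma(y)$ change. So exactly one segment has an end at $(x,s)$ and exactly one has an end at $(y,s)$. Join these ends by a horizontal \emph{rung}, labelled $x\to y$. The segments and rungs form disjoint curves, the \emph{strands} of $\sigma$. A strand is either closed, or open with both ends on the time boundary.

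A splitting is determined by saying which copy occupies each segment. Orient a segment upwards if it belongs to the first copy and downwards otherwise. Inspection of the changes $0\leftrightarrow1$ and $1\leftrightarrow2$ gives the following rule.

\begin{quote}
(R) Suppose $\sigma(x)$ changes by one unit at time $s$. The segment with an end at $(x,s)$ points towards $(x,s)$ if the change is a loss for the first copy or a gain for the second. It points away if the change is a gain for the first copy or a loss for the second.
\end{quote}

In a splitting, the loss and the gain making up a jump concern the same copy. By (R), this means exactly that one of the two segments adjacent to the rung points towards it and the other away. We have proved:

\begin{lem}\label{split}
The splittings of $\sigma$ are in bijection with the choices of an orientation for each strand of $\sigma$.
\end{lem}

This is the continuous-time form of the classical switching of alternating paths in a union of two matchings, as used in \cite{JS,KRS}.

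Let $g$ be an antisymmetric function on $V\times V$ and $0<\tau<T$. The \emph{current} of a strand $\Gamma$ of a trajectory on $[-T,T]$ is
\[
J_g(\Gamma):=\sum_{\substack{\text{rungs }x\to y\text{ of }\Gamma\\ \text{at times in }[-\tau,\tau]}}g(x,y).
\]
Note that $x\to y$ is the direction in which the mass moves. It is not the direction in which $\Gamma$ is traversed, so the sum does not telescope when $g$ is a gradient. The next lemma shows that currents are nevertheless diffusive. That an antisymmetric tilt of a reversible dynamics only costs at second order is familiar from Davies \cite{Dav} and Lyons and Zheng \cite{LZ}. Here it is applied to each strand separately.

\begin{lem}\label{current}
Let $1\le j\le n$ and $|g|\le1$. Integrating over trajectories on $[-T,T]$ of total mass $2j-1$,
\[
e^{2T(\lambda_j+\lambda_{j-1})}\int\prod_{\Gamma}2\cosh J_g(\Gamma)\ \rho(d\sigma)\ \le\ 4^n\exp\Big(3\tau\sum_{x\ne y}Q(x,y)g(x,y)^2\Big).
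\]
\end{lem}

\begin{prf}
Expand the product by giving each strand a sign $\epsilon$ and the weight $e^{\epsilon J_g(\Gamma)}$. A signed trajectory takes its values in the set of $\xi\in\{0,2,+,-\}^V$ of total mass $2j-1$, where a sign counts for mass $1$. This set has at most $4^n$ elements. At a jump $x\to y$, the pair $(\xi(x),\xi(y))$ makes one of the transitions
\[
(\epsilon,0)\to(0,\epsilon),\qquad(2,\epsilon)\to(\epsilon,2),\qquad(2,0)\to(\epsilon,\epsilon),\qquad(\epsilon,\epsilon)\to(0,2).
\]
Let $L_g$ be the matrix with entry $Q(x,y)e^{\epsilon g(x,y)}$ for each of these transitions and with diagonal entries $\sum_x\sigma(x)Q(x,x)$, where $\sigma(x)$ is the mass of $\xi(x)$. The integral in the lemma equals
\begin{equation}\label{matrix}
\big\langle\un,\ e^{(T-\tau)L_0}\,e^{2\tau L_g}\,e^{(T-\tau)L_0}\,\un\big\rangle .
\end{equation}
The reverse of each transition is a transition for the jump $y\to x$, with the same $\epsilon$. So $L_0$ is symmetric, and the symmetric part of $L_g$ has off-diagonal entries $Q(x,y)\cosh g(x,y)$.

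We claim that the top eigenvalue of $L_0$ is at most $-\lambda_j-\lambda_{j-1}$; this is a form of the concavity found in \cite{Jia}. Take $\sigma$ on $[0,t]$, with $N$ strands, of which $m\le n$ join time $0$ to time $t$. The number $m$ is odd, because the total mass is. In a splitting, the difference between the sizes of the two copies is the number of these $m$ strands oriented upwards minus the number oriented downwards. It equals $1$ for a fraction $2^{-m}\binom m{(m+1)/2}\ge1/(n+1)$ of the splittings. Therefore
\[
\langle\un,e^{tL_0}\un\rangle=\int2^N\,d\rho\ \le\ (n+1)\langle\un,e^{tK}\un\rangle_{S_j}\langle\un,e^{tK}\un\rangle_{S_{j-1}}\ \le\ (n+1)4^ne^{-t(\lambda_j+\lambda_{j-1})}.
\]
The top eigenvalue of $L_0$ has a non-negative eigenvector, so letting $t\to\infty$ proves the claim.

From a given state there are at most two transitions for each jump $x\to y$. Hence the symmetric non-negative matrix $\frac12(L_g+L_g^{\mathsf T})-L_0$ has row sums, and therefore norm, at most
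\[
2\sum_{x\ne y}Q(x,y)(\cosh g(x,y)-1)\ \le\ \frac32\sum_{x\ne y}Q(x,y)g(x,y)^2 .
\]
For any real matrix $L$ we have $\|e^{tL}\|\le e^{t\kappa}$, where $\kappa$ is the top eigenvalue of its symmetric part. Applying this to the three factors of \eqref{matrix} gives the result.
\end{prf}

\section{A Harnack inequality}\label{s3}

Suppose that a particle is removed in the middle of a long time interval. We show that the resulting weight depends little on the site of removal, whatever the initial and final configurations.

\medskip
Fix $k$, write $a:=a_k$, and put
\begin{equation}\label{times}
\tau:=10^4\,n^2a^4\,\Theta D/b,\qquad T:=200\,n\Theta\tau^2 .
\end{equation}
For $1\le j\le k$, $A\in S_j$, $B\in S_{j-1}$ and $x\in V$, define
\[
H_x(A,B):=\sum_{C\in S_{j-1},\,x\notin C}p_T(A,C+x)\,p_T(C,B).
\]

\begin{pro}\label{harnack}
For all such $j,A,B$ and all $x,z\in V$, we have $H_x(A,B)\le8a\,H_z(A,B)$.
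\end{pro}

As $T\to\infty$, $H_x(A,B)$ tends to $\varphi_j(A)w_j(x)\varphi_{j-1}(B)$. The difficulty is to obtain a comparison at the polynomial time \eqref{times} without knowing the gaps. The idea is that a variation of $H_x/w_j(x)$ would force a current of order $\tau$ along one strand, while Lemma \ref{current} only allows the order $\sqrt\tau$.

\begin{prf}
Fix $j,A,B$, and let $w:=w_j/\min w_j$, so that $1\le w\le a$. For $|s|\le\tau$ define
\[
h_x(s):=\sum_{C\not\ni x}p_{T+s}(A,C+x)\,p_{T-s}(C,B),\qquad
r(x):=\frac1{w(x)}\int_{-\tau}^\tau h_x(s)\,ds ,
\]
and let $r_\vee:=\max r$. We have $T-\tau\ge T/2\ge\Theta$. Lemma \ref{rough} gives $h_x(s)\ge e^{-2\Theta}$ and
$|\partial_s\ln h_x(s)|\le6\sqrt{2n\Theta/T}=0.6/\tau$. Thus
\begin{equation}\label{flat}
\tfrac12h_x(0)\le h_x(s)\le2h_x(0)\quad\text{for }|s|\le\tau,\qquad\quad r_\vee\ge\tau e^{-2\Theta}.
\end{equation}

\smallskip\noindent\emph{A marked strand.}
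A marked configuration consists of a trajectory $\sigma$ on $[-T,T]$ of mass $2j-1$, an open strand $\Gamma$ of $\sigma$, and an orientation of every other strand. We orient both ends of $\Gamma$ away from the time boundary: an end at time $-T$ is given to the first copy, and an end at time $T$ to the second. This determines the initial and final values of both copies. Keep only the marked configurations for which those of the first copy are $A$ and $B$. Those of the second copy are then some $A'\in S_{j-1}$ and $B'\in S_j$. Let $\MM$ be the measure on these configurations obtained from $\rho$ by counting, with the additional weight
\[
e^{2T(\lambda_j+\lambda_{j-1})}\,\varphi_{j-1}(A')\,\varphi_j(B')\big/\min w_j .
\]
We claim that for $|s|\le\tau$ and $x\ne y$,
\begin{align}
\MM\big[(x,s)\in\Gamma\big]&=h_x(s)\,w(x),\label{id1}\\
\MM\big[\text{number of rungs $x\to y$ of $\Gamma$ in $[-\tau,\tau]$}\big]&=Q(x,y)\,r(x)\,w(x)w(y).\label{id2}
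\end{align}

To see this, consider the pairs $(\omega,\omega')$ of the following kind. The first copy goes from $A$ to $B$ and has a particle removed at $(x,s)$. The second goes from some $A'$ to some $B'$ and has a particle inserted at $(y,s)$. Give them the additional weight above. Since $\varphi_{j-1}$ and $\varphi_j$ are fixed by $p_t$, their total mass is $h_x(s)w(y)$.

If $x\neq y$, the sum $\sigma=\omega+\omega'$ has a jump $x\to y$ at time $s$. By (R), both adjacent segments point towards this rung, while the orientation is coherent at all other rungs. If $x=y$, then $(x,s)$ lies inside a segment of $\sigma$, and again the orientation points towards it from both sides. In both cases the strand $\Gamma$ through this place has exactly one reversal of orientation. So it is open, and its ends point away from the time boundary. Conversely, given a marked configuration and a rung or an interior point of a segment of $\Gamma$, orienting $\Gamma$ towards that place yields such a pair. These maps are inverse to each other. They preserve the weights, except that a rung carries the factor $Q(x,y)\,ds$ under $\rho$. This proves \eqref{id1} and \eqref{id2}.

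\smallskip\noindent\emph{The mean current.}
Given two sites $x\neq z$, take a geodesic $x=x_0,\dots,x_l=z$ and set
\[
g(x_i,x_{i+1})=-g(x_{i+1},x_i):=\frac1{Q(x_i,x_{i+1})\,w(x_i)\,w(x_{i+1})},
\]
with $g=0$ on all other pairs. Write $J:=J_g(\Gamma)$. By \eqref{id2},
\begin{equation}\label{mean}
\MM[J]=\sum_{i=0}^{l-1}\big(r(x_i)-r(x_{i+1})\big)=r(x)-r(z).
\end{equation}

\smallskip\noindent\emph{An upper bound on the current.}
The strand $\Gamma$ is connected and has its ends at times $\pm T$. So if $J\ne0$, it meets time $-\tau$ or time $\tau$. By \eqref{flat}, $h_y(\pm\tau)\le2h_y(0)\le2r(y)w(y)/\tau$. Hence \eqref{id1} gives
\begin{equation}\label{touch}
\MM[J\ne0]\ \le\ \sum_y\big(h_y(-\tau)+h_y(\tau)\big)w(y)\ \le\ 4na^2r_\vee/\tau .
\end{equation}
Let $\theta:=b/(100na^2D)$. Since $|g|\le1/b$ and $\sum_{y\ne y'}Q(y,y')g(y,y')^2\le2D/b$, we have
\[
\theta|g|\le1,\qquad3\tau\theta^2\sum_{y\ne y'}Q(y,y')g(y,y')^2\le6\Theta,\qquad\theta\tau=100na^2\Theta .
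\]
A trajectory with $N$ strands has at most $n$ open strands. For each choice of $\Gamma$ there are $2^{N-1}$ orientations of the others, and
\[
2^{N-1}e^{\theta|J_g(\Gamma)|}\le\prod_{\Gamma'}2\cosh J_{\theta g}(\Gamma').
\]
Also $\varphi_{j-1},\varphi_j\le1$, and $\min w_j\ge e^{-\Theta}$ by Lemma \ref{rough}. So Lemma \ref{current}, applied to $\theta g$, yields
\begin{equation}\label{moment}
\MM\big[e^{\theta|J|}\big]\ \le\ n\,e^{\Theta}\,4^n\,e^{6\Theta}\ \le\ e^{8\Theta}.
\end{equation}
Now $\theta|J|\le10\,\Theta\,\un_{J\ne0}+e^{\theta|J|-10\Theta}$. From \eqref{touch}, \eqref{moment} and \eqref{flat},
\[
\MM[|J|]\ \le\ \frac{40na^2\Theta\,r_\vee}{\theta\tau}+\frac{e^{-2\Theta}}\theta\ \le\ \frac{40na^2\Theta+1}{\theta\tau}\,r_\vee\ \le\ \frac{r_\vee}2 .
\]

Comparing with \eqref{mean} for all pairs of sites shows that $r\ge r_\vee/2$ everywhere. Using \eqref{flat} once more,
\[
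\tau h_x(0)\ \le\ r(x)w(x)\ \le\ 2a\,r(z)w(z)\ \le\ 8a\tau h_z(0).
\]
As $h_x(0)=H_x(A,B)$, the proof is complete.
\end{prf}

\section{Switching and spectral arguments}\label{s4}

Two more facts lead to the gap. The first is that the dynamics can imitate, at polynomial cost, a jump of a particle between two arbitrary sites. The second is a Poincar\'e inequality for such long jumps.

\medskip
We keep $k$, $a$ and $T$ as in \eqref{times}. For $x\ne z$ and $A,B\in S_j$, put
\[
G_{xz}(A,B):=\sum_{C\in S_{j-1},\ x,z\notin C}p_T(A,C+x)\,p_T(C+z,B),
\]
with $G_{xz}(\emptyset,\emptyset):=0$.

\begin{lem}\label{long}
For $0\le j\le k$ and $A,B\in S_j$, we have $G_{xz}(A,B)\le8aj\,p_{2T}(A,B)$.
\end{lem}

\begin{prf}
Let $j\ge1$. Choose any $u\in A$ and $v\in B$, and set $A':=A-u$ and $B':=B-v$. We prove that
\begin{align}
G_{xz}(A,B)\,p_{2T}(A',B')&\le H_x(A,B')\,H_z(B,A')+p_{2T}(A,B)\,G_{xz}(A',B'),\label{four}\\
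H_z(A,B')\,H_z(B,A')&\le p_{2T}(A,B)\,p_{2T}(A',B').\label{three}
\end{align}
Each product here is $e^{2T(\lambda_j+\lambda_{j-1})}$ times the mass of a set of pairs of copies on $[-T,T]$. By symmetry of $p_T$, the factor $H_z(B,A')$ counts copies going from $A'$ to $B$ with a particle inserted at $(z,0)$.

On the left of \eqref{four}, the first copy goes from $A$ to $B$, losing a particle at $(x,0)$ and gaining one at $(z,0)$. The second goes from $A'$ to $B'$. Draw the strands of the sum, without a rung at time $0$. There are four loose ends. By (R), oriented strands start at $(u,-T)$ and $(z,0)$, and finish at $(v,T)$ and $(x,0)$. Reverse the strand starting at $(z,0)$. This operation is injective, and it preserves the sum, hence the weight. There are two cases.
\begin{itemize}
\item The strand finished at $(v,T)$. Then the gain at $z$ and the final particle $v$ pass to the second copy. The new pair is counted by $H_x(A,B')H_z(B,A')$.
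\item The strand finished at $(x,0)$. Then the loss and the gain both pass to the second copy. The new pair is counted by $p_{2T}(A,B)G_{xz}(A',B')$.
\end{itemize}
This gives \eqref{four}.

On the left of \eqref{three}, the sum of the two copies is an ordinary trajectory. Its only open strand joins $(u,-T)$ to $(v,T)$, and is oriented from both ends towards $(z,0)$. Orienting it from $(u,-T)$ to $(v,T)$ instead defines a weight-preserving injection into the pairs counted on the right. This gives \eqref{three}.

Proposition \ref{harnack} and \eqref{three} bound the first term on the right of \eqref{four} by $8a\,p_{2T}(A,B)p_{2T}(A',B')$. Hence
\[
\frac{G_{xz}(A,B)}{p_{2T}(A,B)}\ \le\ 8a+\frac{G_{xz}(A',B')}{p_{2T}(A',B')},
\]
and the lemma follows by induction on $j$.
\end{prf}

It is essential that the loss in this induction is additive.

\medskip
Write $\varphi:=\varphi_k$, and $A\sim B$ when $|A\triangle B|=2$. For a function $f$ on $S_k$, let $\mathrm{Var}(f)$ be its variance under the probability $\varphi^2$, and put
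\[
\cD(f):=\sum_{(A,B):\,A\sim B}\varphi(A)\varphi(B)\big(f(A)-f(B)\big)^2 .
\]
The next lemma is proved by the canonical path argument of Jerrum and Sinclair \cite{JS}, in a form close to that of McQuillan \cite{McQ}.

\begin{lem}\label{poincare}
For every $f$, we have $\mathrm{Var}(f)\le k\,\cD(f)$.
\end{lem}

\begin{prf}
Let $\eta\in\{0,1,2\}^V$ have mass $2k$, and let $M$ be a partition of $\{\eta=1\}$ into pairs. Say that $A$ \emph{separates} $(\eta,M)$ if it consists of $\{\eta=2\}$ and of one site from each pair of $M$. Then $A$ and $\eta-A$ belong to $S_k$. We first show that there are numbers $W(\eta,M)\ge0$ such that, whenever $A$ and $\eta-A$ belong to $S_k$,
\begin{equation}\label{wind}
\varphi(A)\varphi(\eta-A)=\sum_{M:\ A\text{ separates }(\eta,M)}W(\eta,M).
\end{equation}
Fix $O\in S_k$. In a trajectory going from $\eta$ to $2O$ in time $t$, the open strands have both ends at time $0$, so they define a pairing $M$. Let $W_t(\eta,M)$ be the integral of $e^{2\lambda_kt}\,2^{\#\{\text{closed strands}\}}$ over the trajectories with pairing $M$. By Lemma \ref{split}, $p_t(A,O)p_t(\eta-A,O)$ is the sum of $W_t(\eta,M)$ over the $M$ appearing in \eqref{wind}. In particular $W_t\le1$. Let $t\to\infty$ along a subsequence and divide by $\varphi(O)^2$ to get \eqref{wind}.

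Using \eqref{wind} twice,
\begin{equation}\label{var}
2\,\mathrm{Var}(f)=\sum_{\eta,M_1,M_2}W(\eta,M_1)W(\eta,M_2)\sum_A\big(f(A)-f(\eta-A)\big)^2,
\end{equation}
where $A$ runs over the sets separating both $(\eta,M_1)$ and $(\eta,M_2)$.

Fix $\eta,M_1,M_2$. The two pairings form disjoint alternating cycles, a common pair being a cycle of length two. List their pairs $e_1,\dots,e_l$, with $l\le2k$, by going round one cycle after another, so that $e_i\in M_1$ for odd $i$ and $e_i\in M_2$ for even $i$. Given $A$, put $A_{-1}=A_0:=A$ and $A_i:=A_{i-2}\triangle e_i$. Then $A_l=\eta-A$. The set $A_i$ separates $(\eta,M_1)$ for odd $i$ and $(\eta,M_2)$ for even $i$. Moreover
\[
A_i\triangle A_{i-1}=e_1\triangle\cdots\triangle e_i .
\]
This set is empty if $e_i$ closes a cycle. Otherwise it consists of the first vertex and the current vertex of the cycle being listed, and so it determines $i$. Knowing $i$, one recovers $A$ from $A_i$. Thus a pair $(B_1,B_2)$ with $B_1\ne B_2$ occurs for at most one $(A,i)$ as the sets $A_{i-1},A_i$, taken with the odd index first. By the Cauchy--Schwarz inequality, the inner sum of \eqref{var} is at most
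\[
2k\sum\big(f(B_1)-f(B_2)\big)^2,
\]
the sum being over $B_1\sim B_2$ with $B_1$ separating $(\eta,M_1)$ and $B_2$ separating $(\eta,M_2)$. Summing over $M_1$ and $M_2$ with \eqref{wind},
\[
\mathrm{Var}(f)\le k\sum_{B_1\sim B_2}\varphi(B_1)\varphi(B_2)\big(f(B_1)-f(B_2)\big)^2\sum_\eta\varphi(\eta-B_1)\varphi(\eta-B_2),
\]
where $\varphi$ is extended by $0$ outside $S_k$. The last sum is at most $1$, again by Cauchy--Schwarz.
\end{prf}

\begin{prf}[Proof of Theorem \ref{main}]
Let $\widetilde P_t(A,B):=p_t(A,B)\varphi(B)/\varphi(A)$ be the Doob transform. It is a Markov semigroup, reversible with respect to $\varphi^2$. Choose $f$ with mean $0$, variance $1$ and $\widetilde P_tf=e^{-\gamma_kt}f$. We estimate in two ways the quantity
\[
I:=\sum_{x\ne z}\ \sum_{A,B\in S_k}\varphi(A)\,G_{xz}(A,B)\,\varphi(B)\big(f(A)-f(B)\big)^2 .
\]
By the definition of $G_{xz}$, Jensen's inequality and Lemma \ref{poincare},
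\begin{align*}
I&=\sum_{B_1\sim B_2}\varphi(B_1)\varphi(B_2)\sum_{A,B}\widetilde P_T(B_1,A)\widetilde P_T(B_2,B)\big(f(A)-f(B)\big)^2\\
&\ge\ \cD(\widetilde P_Tf)\ \ge\ e^{-2\gamma_kT}/k .
\end{align*}
By Lemma \ref{long},
\[
I\ \le\ 8akn^2\sum_{A,B}\varphi(A)^2\widetilde P_{2T}(A,B)\big(f(A)-f(B)\big)^2\ =\ 16akn^2\big(1-e^{-2\gamma_kT}\big).
\]
Hence $e^{2\gamma_kT}\ge1+1/(16ak^2n^2)$. Since $\ln(1+u)\ge u/2$ on $[0,1]$,
\[
\frac1{\gamma_k}\ \le\ 64\,ak^2n^2\,T\ =\ 1.28\cdot10^{12}\ k^2n^7a^9\,\Theta^3D^2b^{-2}.
\]
Substituting the value of $\Theta$ gives the first assertion.

For the second, the spectral theorem gives $|p_t(A,B)-\varphi(A)\varphi(B)|\le e^{-\gamma_kt}$, while $\varphi(A)\varphi(B)\ge e^{-\Theta}$. So for $t\ge(\Theta+s)/\gamma_k$, the ratio $p_t(A,B)/(\varphi(A)\varphi(B))$ is within $e^{-s}$ of $1$. Average over the initial law and normalize. Then $\mu_t(B)/\nu(B)$ lies between $(1-e^{-s})/(1+e^{-s})$ and its inverse, which gives the stated bound for $s\ge1$.
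\end{prf}

\section{Some homogeneous and periodic graphs}\label{s5}

It remains to control the amplitude $a_k$, and to see what the bounds say in concrete cases.

\begin{prf}[Proof of Proposition \ref{orbits}]
If $A'\ne A$ in $S_j$ satisfy $K(A,A')\ge b$, the eigenvector equation gives
\[
b\,\varphi_j(A')\ \le\ \big(|K(A,A)|-\lambda_j\big)\varphi_j(A)\ \le\ n\,\varphi_j(A).
\]
Let $x,y$ be neighbors, and consider a term $\varphi_{j-1}(C)\varphi_j(C+y)$ of $w_j(y)$. If $x\notin C$, it is at most $(n/b)\varphi_{j-1}(C)\varphi_j(C+x)$. If $x\in C$, put $C':=C-x+y$. Then $C'+x=C+y$, and the term is at most $(n/b)\varphi_{j-1}(C')\varphi_j(C'+x)$. Each term of $w_j(x)$ is used once, so $w_j(y)\le(n/b)w_j(x)$.

By uniqueness, $\varphi_{j-1}$ and $\varphi_j$ are invariant under automorphisms. So $w_j$ is constant on orbits, and any two orbits are joined by a path of length at most $R$.
\end{prf}

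\begin{prf}[Proof of Corollary \ref{transitive}]
Let $d$ be the degree. We take $b=1/d$, and $a_k=1$ since $R=0$. Along a geodesic, the neighborhoods of every third vertex are disjoint, so $Dd\le3n$. As $k,D,d\le n$, Theorem \ref{main} gives $1/\gamma_k=O(n^{17}\ln^3n)$, and $\Theta\le16n^2\ln n$. Both assertions follow.
\end{prf}

\begin{exa}
(a) On the cycle $\mathbb Z/n\mathbb Z$, the classical determinantal diagonalization (see \cite{KOR,BT}) gives
\[
\varphi_k(A)\ \propto\prod_{\{x,y\}\subset A}\Big|\sin\frac{\pi(x-y)}n\Big|,\qquad
\gamma_k=2\sin\frac{\pi k}n\,\sin\frac\pi n .
\]
For $k=\lfloor n/2\rfloor$ the logarithm of the amplitude of $\varphi_k$ has order $n^2$, whereas $a_k=1$. This shows what is gained by passing from $\varphi_k$ to the $w_j$. It also shows how far our exponents are from the true ones.

(b) Take a connected, locally finite, $\mathbb Z^m$-periodic graph with finitely many orbits, carrying periodic symmetric jump rates and periodic killing rates. Wrap it on a torus of side $L$. Then $1/b$ and $R$ are bounded independently of $L$. By Theorem \ref{main} and Proposition \ref{orbits}, quasi-stationarity is reached in time $L^{O(1)}$, uniformly in $k$. This covers the cubic, triangular, honeycomb and kagome lattices, with any periodic potential.

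(c) On a connected vertex-transitive graph of degree $d$, the matrix $d(K+kI)$ on $S_k$ is the adjacency matrix of the $k$-token graph. Its negative is the restriction of the XY Hamiltonian
\[
-\frac12\sum_{\text{edges }\{x,y\}}(X_xX_y+Y_xY_y)
\]
to the states with $k$ spins up, where $X_x$ and $Y_x$ are Pauli matrices. By Corollary \ref{transitive}, the two lowest energies in each such sector, $1\le k\le n-1$, differ by at least $1/(Cn^{18})$. Nothing is claimed about differences of energies between distinct sectors.
\end{exa}

The dependence on $a_k$ cannot be removed from Theorem \ref{main}.

\begin{exa}\label{tree}
Attach two leaves to each end of the path $\{0,\dots,l\}$, and let each edge have rate $1/3$, with no killing. For $k=n-1$, a configuration is described by its empty site. Up to an additive constant, $3K$ is then the sum $U$ of the adjacency and degree matrices of the tree.

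Let $\alpha:=(\sqrt5-1)/2$ and $E:=2+\sqrt5$. Put $f_\pm(i):=\alpha^i\pm\alpha^{l-i}$ on the path, and give each leaf the value of its neighbor divided by $E-1$. Then $Uf_\pm=Ef_\pm$ at all sites except $0$ and $l$, where the error is $O(\alpha^l)$ and $|f_\pm|$ is close to $1$. Since $f_+$ is positive, the top eigenvalue of $U$ is $E+O(\alpha^l)$. Since $f_-$ is odd under the reflection of the tree, $U$ has another eigenvalue $E+O(\alpha^l)$. Hence $\gamma_{n-1}=O(\alpha^l)$.
\end{exa}

Three questions are left open. On the torus of side $L$ at fixed density in $(0,1)$, the phonon picture of the Bose gas predicts that $\gamma_k$ has order $1/L$, as on the cycle, and our method does not approach this. For boxes with a boundary, Theorem \ref{main} reduces polynomial convergence to a polynomial bound on $a_k$, which we have not proved. Finally, Lemma \ref{current} uses reversibility, so walks with a drift are not covered.

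\begin{thebibliography}{99}

\bibitem{BT} A.~Ben-Hamou and P.~Tarrago. Universality of cutoff for independent random walks on the circle conditioned not to intersect. arXiv:2512.24307.

\bibitem{BG} S.~Bravyi and D.~Gosset. Polynomial-time classical simulation of quantum ferromagnets. \emph{Phys. Rev. Lett.} 119, 100503, 2017.

\bibitem{BGLW} S.~Bravyi, D.~Gosset, Y.~Liu and B.~Wong. Efficient quantum algorithm for Heisenberg spin systems. arXiv:2607.14401.

\bibitem{CLR} P.~Caputo, T.~M. Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem{CV} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{CMS} P.~Collet, S.~Mart\'{\i}nez and J.~San Mart\'{\i}n. \emph{Quasi-stationary distributions}. Springer, 2013.

\bibitem{CDZ} H.~D. Cornean, J.~Derezi\'nski and P.~Zi\'n. On the infimum of the energy-momentum spectrum of a homogeneous Bose gas. \emph{J. Math. Phys.} 50, 2009.

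\bibitem{Dav} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109, 1987.

\bibitem{DHS} P.~Diaconis, K.~Houston-Edwards and L.~Saloff-Coste. Analytic-geometric methods for finite Markov chains with applications to quasi-stationarity. arXiv:1906.04877.

\bibitem{DM1} P.~Diaconis and L.~Miclo. On quantitative convergence to quasi-stationarity. arXiv:1406.1805.

\bibitem{DM2} P.~Diaconis and L.~Miclo. Estimates on the amplitude of the first Dirichlet eigenvector in discrete frameworks. arXiv:1505.07711.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.

\bibitem{Jia} W.~Jiang. Discrete concavity of token-graph spectral radii via Lorentzian semigroups. arXiv:2609.25037.

\bibitem{KRS} C.~Kenyon, D.~Randall and A.~Sinclair. Approximating the number of monomer-dimer coverings of a lattice. \emph{J. Stat. Phys.} 83, 1996.

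\bibitem{KOR} W.~K\"onig, N.~O'Connell and S.~Roch. Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles. \emph{Electron. J. Probab.} 7, 2002.

\bibitem{LZ} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158, 1988.

\bibitem{McQ} C.~McQuillan. Approximating Holant problems by winding. arXiv:1301.2880.

\bibitem{RT1} C.~Rayudu and J.~Takahashi. Fast mixing of operator-loop path-integral quantum Monte Carlo for stoquastic XY Hamiltonians. arXiv:2509.21683.

\bibitem{RT2} C.~Rayudu and J.~Takahashi. Spectral gap of Lee--Yang Hamiltonians. arXiv:2607.10765.

\bibitem{Sei} R.~Seiringer. The excitation spectrum for weakly interacting bosons. \emph{Comm. Math. Phys.} 306, 2011.

\end{thebibliography}

\end{document}
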